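\documentclass[a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\let\Im\relax
\DeclareMathOperator{\Im}{Im}
\newcommand{\rd}{\partial}
\newcommand{\lmb}{\lambda}
\newcommand{\gmm}{\gamma}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bfD}{\mathbf D}
\newcommand{\calC}{\mathcal C}
\newcommand{\calF}{\mathcal F}
\newcommand{\td}[1]{\widetilde{#1}}
\newcommand{\br}[1]{\overline{#1}}

\begin{document}

\title[Elementary proof of soliton resolution for CSS]{An elementary proof of soliton resolution for the equivariant self-dual Chern--Simons--Schr\"odinger equation}
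\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim, Kwon and Oh proved that every equivariant $H^{1,1}$-solution of the self-dual Chern--Simons--Schr\"odinger equation splits asymptotically into radiation and at most one soliton, and they bounded the scale of the soliton. We give a short proof of their whole theorem. At a fixed time, the solution and its cumulative mass solve a forced ODE in the radius whose unforced orbits lie on spheres. This identifies the soliton and shows that no further mass can concentrate. The bounds on the scale then follow from local conservation of mass. We use no linearized operator, coercivity estimate, variational argument or modulation equation. The constants we obtain do not depend on the mass, and they are optimal for equivariance indices $m\geq1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a new proof of the soliton resolution theorem of Kim--Kwon--Oh \cite{KKO} (Theorem~\ref{thm:main} below). Beyond the local Cauchy theory and the symmetries of the equation, the proof needs only calculus in the radial variable and Ladyzhenskaya's inequality.

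Fix $m\in\bbZ$. For fields of the form $u(t,r)e^{im\theta}$ on $\bbR^{2}$, the \emph{self-dual Chern--Simons--Schr\"odinger equation} of Jackiw and Pi \cite{JP} reads, in the Coulomb gauge,
\begin{equation}
i\rd_{t}u+\rd_{r}^{2}u+\frac1r\rd_{r}u=\Big(\frac{(m+A_{\theta}[u])^{2}}{r^{2}}+A_{t}[u]-|u|^{2}\Big)u,\tag{CSS}\label{eq:CSS}
\end{equation}
where
\[
A_{\theta}[u]=-\frac12\int_{0}^{r}|u|^{2}r'dr',\qquad A_{t}[u]=-\int_{r}^{\infty}(m+A_{\theta}[u])|u|^{2}\frac{dr'}{r'}.
\]
The flow conserves the \emph{mass} and the \emph{energy},
\[
M[u]=2\pi\int_{0}^{\infty}|u|^{2}rdr,\qquad E[u]=\pi\int_{0}^{\infty}|\bfD_{u}u|^{2}rdr,
\]
where
\[
\bfD_{u}u\coloneqq\rd_{r}u-\frac{m+A_{\theta}[u]}{r}u.
\]
It is invariant under phase rotation, $L^{2}$-scaling, the time reversal $u(t)\mapsto\br{u(-t)}$, and the \emph{pseudoconformal transform}
\[
[\calC u](t,r)\coloneqq\frac{1}{|t|}e^{\frac{ir^{2}}{4t}}u\Big(-\frac1t,\frac{r}{|t|}\Big).
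\]

\emph{Self-duality} is the fact that the energy is a complete square. When $m\geq0$, the Bogomol'nyi equation $\bfD_{u}u=0$ is solved by the static solitons
\[
Q_{\lmb,\gmm}(r)\coloneqq\frac{e^{i\gmm}}{\lmb}Q\Big(\frac r\lmb\Big),\qquad Q(r)\coloneqq\sqrt8(m+1)\frac{r^{m}}{1+r^{2m+2}},
\]
with $\lmb>0$ and $\gmm\in\bbR/2\pi\bbZ$. The solution $S\coloneqq\calC Q$, considered for $t<0$, blows up at $t=0$.

We recall some earlier work for $m\geq0$. Solutions with mass below $M[Q]=8\pi(m+1)$ scatter, by Liu--Smith \cite{LS}. Li--Liu \cite{LL} classified the nonscattering $H^{1}$-solutions of mass $M[Q]$. Blow-up solutions of larger mass are constructed in \cite{KK1,KK2,KKO1,KKO2}, and the rigidity of smooth blow-up is studied in \cite{Kim}. Soliton resolution for arbitrary mass in a weighted class was proved in \cite{KKO}, and T.~Kim--Kwon \cite{TKK} developed that method further for the Calogero--Moser derivative NLS. Dodson \cite{D1,D2} obtained partial results for \eqref{eq:CSS} without the weight. The proof in \cite{KKO} is the only earlier proof of the following theorem that we know.

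Let $H_{m}^{1}$ be the space of $f=f(r)$ with $fe^{im\theta}\in H^{1}(\bbR^{2})$, and let $H_{m}^{1,1}$ be the subspace where also $rf\in L^{2}$. Put $\Delta^{(m)}=\rd_{r}^{2}+\frac1r\rd_{r}-\frac{m^{2}}{r^{2}}$. A solution \emph{scatters} if $u(t)-e^{it\Delta^{(m)}}u^{\ast}\to0$ in $L^{2}$ as $t\to+\infty$ for some $u^{\ast}\in L^{2}$. For $m\geq0$ set
\[
c_{m}\coloneqq\frac1\pi\Big(\sin\frac{\pi}{m+1}\Big)^{\frac12}.
\]

\begin{thm}[Soliton resolution; \cite{KKO}, with explicit constants]\label{thm:main}
Suppose first that $m\geq0$.
\begin{itemize}
\item (Finite-time blow-up solutions) Let $u$ be an $H_{m}^{1}$-solution of \eqref{eq:CSS} with finite maximal time $T$. Then $E[u]>0$, and there are continuous parameters $\lmb(t),\gmm(t)$ and $z^{\ast}\in L^{2}$ such that
\begin{equation}
u(t)-Q_{\lmb(t),\gmm(t)}\to z^{\ast}\quad\text{in }L^{2}\text{ as }t\to T^{-}.\label{eq:decomp}
\end{equation}
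The functions $\rd_{r}z^{\ast}$ and $\frac1rz^{\ast}$ lie in $L^{2}$, and so does $rz^{\ast}$ if $u$ is an $H_{m}^{1,1}$-solution. The scale obeys
\begin{align}
\limsup_{t\to T^{-}}\frac{\lmb(t)}{T-t}&\leq c_{m}\sqrt{E[u]},\label{eq:rate}\\
\limsup_{t\to T^{-}}\frac{\lmb(t)|\log(T-t)|^{\frac12}}{T-t}&\leq2\sqrt{E[u]/\pi}\qquad\text{if }m=0.\label{eq:rate0}
\end{align}
\item (Global solutions) Let $u$ be a forward global $H_{m}^{1,1}$-solution that does not scatter. Then $E[\calC u]>0$, and there are continuous parameters $\lmb(t),\gmm(t)$ and a function $u^{\ast}$ with $u^{\ast},\rd_{r}u^{\ast},\frac1ru^{\ast},ru^{\ast}\in L^{2}$ such that
\begin{equation}
u(t)-Q_{\lmb(t),\gmm(t)}-e^{it\Delta^{(-m-2)}}u^{\ast}\to0\quad\text{in }L^{2}\text{ as }t\to+\infty.\label{eq:decomp-global}
\end{equation}
The scale obeys
\begin{align}
\limsup_{t\to+\infty}\lmb(t)&\leq c_{m}\sqrt{E[\calC u]},\label{eq:scale}\\
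\limsup_{t\to+\infty}\lmb(t)(\log t)^{\frac12}&\leq2\sqrt{E[\calC u]/\pi}\qquad\text{if }m=0.\label{eq:scale0}
\end{align}
\end{itemize}
If $m<0$, every $H_{m}^{1,1}$-solution is forward global and scatters. The corresponding statements backwards in time follow by time reversal.
\end{thm}

\begin{rem}[The constants]
In \cite[Theorem 1.1]{KKO}, the four bounds on $\lmb$ carry unspecified constants depending on $M[u]$. Since the energies above are positive, our bounds imply those. For $m\geq1$ the constant $c_{m}$ cannot be lowered. Indeed, $\bfD_{S}S=-\frac{ir}{2|t|}S$ gives $E[S]=\frac\pi4\int_{0}^{\infty}Q^{2}r^{3}dr=c_{m}^{-2}$. Hence equality holds in \eqref{eq:rate} for $u=S$ and in \eqref{eq:scale} for $u=Q$. We make no claim of optimality for \eqref{eq:rate0} or \eqref{eq:scale0}.
\end{rem}

\begin{rem}[Comparison with \cite{KKO}]
The original proof finds the soliton by a compactness argument and fixes its parameters by orthogonality conditions. Its main step is a nonlinear coercivity estimate, built on the coercivity of the linearized Bogomol'nyi operator in adapted function spaces. The scale is then controlled through modulation equations and multilinear estimates, with a corrected modulation equation for $m=0$. None of these steps appears here. The original proof also gives an $\dot H^{1}$-bound for $u-Q_{\lmb,\gmm}$. That bound is not part of the theorem, and we neither use nor prove it.
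\end{rem}

\noindent\textbf{Strategy of the proof.} As in \cite{KKO}, the pseudoconformal transform reduces everything to finite-time blow-up. We study such solutions through the vector
\[
V=(v,b)=\Big(\frac{ru}{\sqrt2},\ m+1+A_{\theta}[u]\Big)\in\bbC\times\bbR.
\]

\emph{1. An approximate first integral.} As a function of $r$, the vector $V$ solves an ODE forced by $\bfD_{u}u$, and the unforced ODE conserves $|V|$. Thus $|V|=|m+1|+O(r\sqrt{E})$, whatever the mass (Lemma~\ref{lem:sphere}). It follows that at most the mass $M[Q]$ can concentrate at the origin when $m\geq0$, and none when $m<0$. For $E=0$ this conservation law is the classical Pohozaev identity of the Liouville equation, to which the Bogomol'nyi equation reduces \cite{JP}. Its use for quantizing mass is familiar in elliptic problems; see for example \cite{BT}.

\emph{2. The soliton.} Blow-up forces some mass to concentrate. At a radius enclosing a small fixed amount of mass, $V$ nearly agrees with the vector of a soliton. Gronwall's inequality then produces the whole soliton (Proposition~\ref{prop:soliton}).

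\emph{3. The blow-up rate.} The square root of the variance of the innermost mass $M[Q]$ is Lipschitz in time and vanishes at $T$ (Lemma~\ref{lem:variance}). This gives both \eqref{eq:rate} and \eqref{eq:rate0}. The underlying differential inequality comes from the theory of minimal mass blow-up, due to Merle \cite{Merle}, Banica \cite{Banica} and Hmidi--Keraani \cite{HK}, which Li--Liu \cite{LL} adapted to \eqref{eq:CSS}. We can use it for large solutions because we truncate the variance at a fixed enclosed mass instead of a fixed radius.

\emph{4. The asymptotic profile.} Convergence away from the origin follows from a cutoff argument, as in \cite{MT,MR,KKO}. Near the origin, the soliton already accounts for all the mass allowed by Step 1. The regularity of $z^{\ast}$ comes from the negative index $-m-2$ that the radiation sees outside the soliton, an observation of \cite{KK1,KKO}.

\medskip
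\noindent\textbf{Organization of the paper.} Section~\ref{sec:prelim} contains the background and two lemmas valid for every $m$. Section~\ref{sec:neg} treats $m<0$, and Section~\ref{sec:pos} treats $m\geq0$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $k\coloneqq m+1$, $x_{+}\coloneqq\max\{x,0\}$ and
\[
\|f\|^{2}\coloneqq\int_{0}^{\infty}|f|^{2}rdr.
\]
The same norm taken over $(0,R)$ or $(R,\infty)$ is denoted by $\|f\|_{<R}$ or $\|f\|_{>R}$. For $f\in H_{m}^{1}$,
\begin{equation}
\|f\|_{\dot H_{m}^{1}}^{2}\coloneqq\|\rd_{r}f\|^{2}+\|\tfrac mrf\|^{2}=\|\rd_{r}f-\tfrac mrf\|^{2},\label{eq:H1}
\end{equation}
because the cross term $m\int_{0}^{\infty}\rd_{r}|f|^{2}dr$ vanishes. Elements of $H_{m}^{1}$ are locally absolutely continuous on $(0,\infty)$, and convergence in $H_{m}^{1}$ implies locally uniform convergence there. For $n\neq0$, the space $H_{n}^{1}$ consists of the $f$ with $f,\rd_{r}f,\frac1rf\in L^{2}$.

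\subsection{Cauchy theory and pseudoconformal transform}

We quote the following standard facts, and no other result on \eqref{eq:CSS}. For (C1) see \cite{Lim}, and \cite{LS,KK1} for the equivariant setting. For (C2) and (C3) see \cite{BBS,Huh} and \cite[Sections 1 and 2]{LL}.

\begin{enumerate}
\item[(C1)] Data in $H_{m}^{1}$ at time $t_{0}$ give a unique maximal solution $u\in C([t_{0},T);H_{m}^{1})$. Its mass and energy are constant. If $T<\infty$, then $\|u(t)\|_{\dot H_{m}^{1}}\to\infty$ as $t\to T$, and we say that $u$ \emph{blows up} at $T$.
\item[(C2)] For radial real-valued $\chi\in C_{c}^{\infty}(\bbR^{2})$,
\[
\frac{d}{dt}\int_{0}^{\infty}\chi|u|^{2}rdr=2\int_{0}^{\infty}\rd_{r}\chi\,\Im(\br u\rd_{r}u)\,rdr.
\]
\item[(C3)] The flow preserves $H_{m}^{1,1}$. For $H_{m}^{1,1}$-solutions, $2\pi\frac{d^{2}}{dt^{2}}\|ru\|^{2}=16E[u]$, and $\calC u$ is again an $H_{m}^{1,1}$-solution.
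\end{enumerate}

The map $\calC$ is a linear involution, and $\|[\calC f](t)\|=\|f(-1/t)\|$. For $f\in L^{2}(\bbR^{2})$ and $t>0$, the explicit Schr\"odinger kernel gives $[\calC e^{i(\cdot)\Delta}f](t)=e^{it\Delta}\calF f$, where $\calF f(x)=\frac{i}{4\pi}\int e^{ix\cdot x'/2}f(x')dx'$. This rescaled Fourier transform commutes with rotations and preserves $L^{2}$ and $H^{1,1}$. So for each $n\in\bbZ$ it induces a map $\calF_{n}$, preserving $L^{2}$ and $H_{n}^{1,1}$, such that
\begin{equation}
[\calC e^{i(\cdot)\Delta^{(n)}}f](t)=e^{it\Delta^{(n)}}\calF_{n}f,\qquad t>0.\label{eq:free}
\end{equation}

\subsection{An approximate first integral}

For $u\in H_{m}^{1}$, put
\[
g\coloneqq\bfD_{u}u,\qquad\eta\coloneqq\|g\|=\sqrt{E[u]/\pi},
\]
and define $V=V[u]=(v,b)$, with values in the Euclidean space $\bbC\times\bbR$, by
\[
v(r)\coloneqq\frac{ru(r)}{\sqrt2},\qquad b(r)\coloneqq k+A_{\theta}[u](r)=k-\frac12\|u\|_{<r}^{2}.
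\]
The function $b$ is continuous and nonincreasing, with $b(0)=k$. The definition of $g$ can be written as
\begin{equation}
\rd_{r}(ru)=bu+rg.\label{eq:ru}
\end{equation}
Together with $r\rd_{r}b=-|v|^{2}$, this gives the system
\begin{equation}
\rd_{r}V=\frac1rX(V)+\Big(\frac{rg}{\sqrt2},0\Big),\qquad X(v,b)\coloneqq(bv,-|v|^{2}).\label{eq:ODE}
\end{equation}

\begin{lem}[Approximate first integral]\label{lem:sphere}
For $m\in\bbZ$, $u\in H_{m}^{1}$ and $r>0$,
\begin{equation}
\big||V(r)|-|k|\big|\leq\eta r.\label{eq:sphere}
\end{equation}
In particular,
\begin{equation}
\|u\|_{<r}^{2}\leq4k_{+}+2\eta r\qquad\text{and}\qquad|u(r)|\leq\sqrt2\Big(\frac{|k|}{r}+\eta\Big).\label{eq:cap}
\end{equation}
\end{lem}

\begin{proof}
Since $X(V)$ is orthogonal to $V$, \eqref{eq:ODE} gives $\big|\rd_{r}|V|\big|\leq r|g|$ almost everywhere. Since $\int_{0}^{\infty}|v|^{2}\frac{dr}{r}=\frac12\|u\|^{2}$ is finite, $V\to(0,k)$ along some sequence of radii tending to $0$. Integrating from these radii and using the Cauchy--Schwarz inequality, we get
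\[
\big||V(r)|-|k|\big|\leq\int_{0}^{r}|g|r'dr'\leq\eta r.
\]
For \eqref{eq:cap}, use $\|u\|_{<r}^{2}=2(k-b)\leq2(k+|V|)$ and $r|u|\leq\sqrt2|V|$.
\end{proof}

If $u$ is an $H_{m}^{1}$-solution, then $\eta$ and $\|u\|$ are constant in time, and $V$ is jointly continuous in $t$ and $r>0$. Taking $\chi(r)=\int_{r}^{\infty}\psi\,dr'$ in (C2), with $\psi\in C_{c}^{\infty}(0,\infty)$, we find that
\begin{equation}
\rd_{t}b=r\Im(\br u\rd_{r}u)=r\Im(\br ug)\label{eq:flux}
\end{equation}
in the sense of distributions. The right side is bounded in $L^{1}(dr)$, uniformly in $t$.

\subsection{Concentration of mass}

The next lemma is a crude form of the mass concentration known for NLS \cite{MT}. Its proof localizes an estimate from \cite[Lemma 3.1]{LL}.

\begin{lem}[Concentration]\label{lem:conc}
Let $m\in\bbZ$, and let $u$ be an $H_{m}^{1}$-solution that blows up at $T<\infty$. There is $\delta>0$ such that
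\[
\liminf_{t\to T}\|u(t)\|_{<R}^{2}\geq\delta\qquad\text{for every }R>0.
\]
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality and Ladyzhenskaya's inequality $\|f\|_{L^{4}}^{2}\leq C\|f\|_{L^{2}}\|\nabla f\|_{L^{2}}$ on $\bbR^{2}$,
\[
\frac{|A_{\theta}[u]|}{r}\leq\big\||u|^{2}\big\|\leq C\|u\|\|u\|_{\dot H_{m}^{1}}.
\]
We use this for $r<R$, and $|A_{\theta}[u]|\leq\|u\|^{2}$ for $r>R$. By \eqref{eq:H1},
\[
\|u\|_{\dot H_{m}^{1}}=\Big\|g+\frac{A_{\theta}[u]}{r}u\Big\|\leq\eta+C\|u\|\|u\|_{<R}\|u\|_{\dot H_{m}^{1}}+\frac{\|u\|^{3}}{R}.
\]
Dividing by $\|u(t)\|_{\dot H_{m}^{1}}\to\infty$ gives the claim with $\delta=(C\|u\|)^{-2}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} when $m<0$}\label{sec:neg}

We begin with the usual link between scattering and blow-up, which holds for every index.

\begin{lem}\label{lem:scatter}
Let $m\in\bbZ$ and $t_{0}>0$. If an $H_{m}^{1,1}$-solution $u$ on $[t_{0},\infty)$ does not scatter, then the $H_{m}^{1,1}$-solution $w=\calC u$ on $[-1/t_{0},0)$ blows up at time $0$.
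\end{lem}

\begin{proof}
Otherwise $w$ extends continuously to time $0$, so $w(s)-e^{is\Delta^{(m)}}w(0)\to0$ in $L^{2}$ as $s\to0^{-}$. Applying $\calC$ and \eqref{eq:free}, we get $u(t)-e^{it\Delta^{(m)}}\calF_{m}w(0)\to0$ in $L^{2}$ as $t\to+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} when $m<0$]
Here $k_{+}=0$. If an $H_{m}^{1}$-solution blew up in finite time, Lemma~\ref{lem:conc} and \eqref{eq:cap} would give $0<\delta\leq2\eta R$ for all $R>0$, which is absurd. So there is no finite-time blow-up, and Lemma~\ref{lem:scatter} shows that all $H_{m}^{1,1}$-solutions scatter.
\end{proof}

\section{Proof of Theorem \ref{thm:main} when $m\geq0$}\label{sec:pos}

We first deduce the global case from the blow-up case, in the same way as \cite{KKO}.

\begin{proof}[Proof for global solutions, given the blow-up case]
Let $u$ be a forward global $H_{m}^{1,1}$-solution that does not scatter. By Lemma~\ref{lem:scatter}, $w=\calC u$ blows up at time $0$. Hence $E[w]>0$, and $w$ satisfies \eqref{eq:decomp} with some parameters $\lmb_{w},\gmm_{w}$ and some $z^{\ast}\in H_{-m-2}^{1,1}$. Therefore
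\[
w(s)-Q_{\lmb_{w}(s),\gmm_{w}(s)}-e^{is\Delta^{(-m-2)}}z^{\ast}\to0\quad\text{in }L^{2}\text{ as }s\to0^{-}.
\]
Set $\lmb(t)=t\lmb_{w}(-1/t)$, $\gmm(t)=\gmm_{w}(-1/t)$ and $u^{\ast}=\calF_{-m-2}z^{\ast}$. Then $u^{\ast}\in H_{-m-2}^{1,1}$, which is the stated regularity. The bounds \eqref{eq:rate}--\eqref{eq:rate0} for $\lmb_{w}$ become \eqref{eq:scale}--\eqref{eq:scale0}. Applying $\calC$ and \eqref{eq:free} gives
\[
u(t)-e^{\frac{ir^{2}}{4t}}Q_{\lmb(t),\gmm(t)}-e^{it\Delta^{(-m-2)}}u^{\ast}\to0\quad\text{in }L^{2}\text{ as }t\to+\infty.
\]
As $\lmb$ is bounded, $\|(e^{ir^{2}/4t}-1)Q_{\lmb,\gmm}\|=\|(e^{i\lmb^{2}r^{2}/4t}-1)Q\|\to0$. This proves \eqref{eq:decomp-global}.
\end{proof}

From now on $k=m+1\geq1$, and $u$ is an $H_{m}^{1}$-solution that blows up at $T<\infty$. Limits and the symbol $o(1)$ refer to $t\to T^{-}$ unless stated otherwise.

\subsection{Extraction of the soliton}

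The vector $V[Q]=(v_{Q},b_{Q})$ is given by
\begin{equation}
v_{Q}(y)=\frac{2ky^{k}}{1+y^{2k}},\qquad b_{Q}(y)=-k+\frac{2k}{1+y^{2k}}.\label{eq:VQ}
\end{equation}
It solves \eqref{eq:ODE} with $g=0$ and runs from pole to pole on the sphere of radius $k$. In particular $\|Q\|^{2}=4k$.

\begin{prop}[Extraction of the soliton]\label{prop:soliton}
There are continuous parameters $\lmb(t),\gmm(t)$ with $\lmb(t)\to0$ such that $\td u(t,y)\coloneqq e^{-i\gmm(t)}\lmb(t)u(t,\lmb(t)y)$ satisfies
\begin{equation}
\td u(t,y)\to Q(y)\qquad\text{and}\qquad b(t,\lmb(t)y)\to b_{Q}(y),\label{eq:local}
\end{equation}
locally uniformly in $y\in(0,\infty)$.
\end{prop}

\begin{proof}
It is enough to define the parameters for $t$ near $T$.

\textbf{Step 1.} Choice of the parameters.

Take $\delta$ from Lemma~\ref{lem:conc}. Fix $y_{0}>0$ with $\|Q\|_{<y_{0}}^{2}<\delta$, and put $\beta=b_{Q}(y_{0})$. We have $b(t,0)=k>\beta$, while for each $R>0$ we have $b(t,R)<\beta$ once $t$ is close to $T$. So the equation $b(t,r)=\beta$ has roots $r$ for $t$ near $T$, and the largest root tends to $0$. At these roots, \eqref{eq:sphere} gives
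\begin{equation}
|v|^{2}=|V|^{2}-\beta^{2}\to k^{2}-\beta^{2}=v_{Q}(y_{0})^{2}>0.\label{eq:match}
\end{equation}
Thus, for $t$ near $T$, we have $\rd_{r}b=-|v|^{2}/r<0$ at every root. Since $b$ is monotone in $r$ and jointly continuous, the root is unique and depends continuously on $t$. Call it $\lmb(t)y_{0}$, and let $\gmm(t)$ be the argument of the nonzero number $v(t,\lmb(t)y_{0})$. Both parameters are continuous, and $\lmb\to0$.

\textbf{Step 2.} Continuous dependence.

Let $\td V(y)\coloneqq V[\td u](y)=(e^{-i\gmm}v,b)(\lmb y)$. By \eqref{eq:match} and the choice of $\gmm$, we have $\td V(y_{0})\to V[Q](y_{0})$. Moreover, $\td V$ solves \eqref{eq:ODE} with $g$ replaced by $\td g=\bfD_{\td u}\td u$, and $\|\td g\|=\lmb\eta$.

Fix an interval $J=[1/L,L]$ containing $y_{0}$. By \eqref{eq:sphere}, for $t$ near $T$ both $\td V$ and $V[Q]$ map $J$ into the ball of radius $k+1$, on which $X$ is Lipschitz. Also $\int_{J}|\td g|ydy\leq L\lmb\eta$. Gronwall's inequality, applied on each side of $y_{0}$, yields
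\[
\sup_{J}\big|\td V-V[Q]\big|\leq C_{k,L}\Big(\big|\td V(y_{0})-V[Q](y_{0})\big|+\lmb\eta\Big)\to0.
\]
This is \eqref{eq:local}.
\end{proof}

\subsection{Upper bounds for $\lmb(t)$}

Both bounds come from the next lemma. The integral in it is a constant multiple of the variance of the innermost mass $M[Q]$ of $u(t)$.

\begin{lem}[Variance of the inner mass]\label{lem:variance}
For every $t<T$ in the lifespan of $u$,
\begin{equation}
\int_{0}^{\infty}\big(b(t,r)+k\big)_{+}rdr\leq\eta^{2}(T-t)^{2}.\label{eq:variance}
\end{equation}
In particular, $E[u]>0$.
\end{lem}

\begin{proof}
Fix $\kappa\in(0,k)$ and let $\rho(t)\coloneqq\sup\{r:b(t,r)>-\kappa\}$. Choose $y$ with $b_{Q}(y)<-\kappa$. By \eqref{eq:local}, $b(t,\lmb y)<-\kappa$ for $t$ near $T$, so $\rho(t)\leq\lmb(t)y\to0$. It also follows that the conserved quantity $b(t,\infty)=k-\frac12\|u\|^{2}$ is less than $-\kappa$. By continuity of $b$, the radius $\rho$ is therefore finite and locally bounded on the whole lifespan.

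Since $b(t,\rho(t))=-\kappa$, an integration by parts gives
\[
I(t)\coloneqq\int_{0}^{\infty}(b+\kappa)_{+}rdr=-\frac12\int_{0}^{\rho}r^{2}\rd_{r}b\,dr=\frac14\|ru\|_{<\rho}^{2}.
\]
We have $I>0$ because $b(t,0)=k$, and $I(t)\to0$ because $\rho(t)\to0$. By \eqref{eq:flux} and the chain rule for the positive part, $I$ is locally Lipschitz, and for almost every $t$
\[
|I'(t)|=\Big|\int_{0}^{\rho}\Im(r\br ug)\,rdr\Big|\leq\eta\|ru\|_{<\rho}=2\eta\sqrt{I(t)}.
\]
Hence $|(\sqrt I)'|\leq\eta$. Integrating from $t$ to $T$ gives $I(t)\leq\eta^{2}(T-t)^{2}$, which forces $\eta>0$. Letting $\kappa\uparrow k$ proves \eqref{eq:variance}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:rate}]
Substitute $r=\lmb y$ in \eqref{eq:variance}. By \eqref{eq:local}, \eqref{eq:VQ} and Fatou's lemma,
\[
\liminf_{t\to T}\frac{\eta^{2}(T-t)^{2}}{\lmb^{2}}\geq\int_{0}^{\infty}\frac{2ky}{1+y^{2k}}dy=\frac{\pi}{\sin(\pi/k)},
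\]
where the right side is $+\infty$ for $k=1$. As $\eta^{2}=E[u]/\pi$, this is \eqref{eq:rate}.
\end{proof}

For $m=0$ the last integral diverges logarithmically. To use this, we follow the tail of the soliton out to $r=\lmb^{3/4}$.

\begin{proof}[Proof of \eqref{eq:rate0}]
Here $k=1$. Put $h\coloneqq b+1$. For $\eta r\leq1$, \eqref{eq:sphere} gives
\[
|v|^{2}\leq(1+\eta r)^{2}-(h-1)^{2}\leq2h+3\eta r,
\]
and therefore
\[
\rd_{r}(r^{2}h)=r(2h-|v|^{2})\geq-3\eta r^{2}.
\]
By \eqref{eq:local}, $h(t,\lmb)\to b_{Q}(1)+1=1$. Integrating from $\lmb$, we obtain, uniformly for $\lmb\leq r\leq\lmb^{3/4}$,
\[
r^{2}h(t,r)\geq\lmb^{2}h(t,\lmb)-\eta\lmb^{9/4}=(1+o(1))\lmb^{2}.
\]
Inserting this in \eqref{eq:variance} gives
\[
\eta^{2}(T-t)^{2}\geq(1+o(1))\lmb^{2}\int_{\lmb}^{\lmb^{3/4}}\frac{dr}{r}=\Big(\frac14+o(1)\Big)\lmb^{2}|\log\lmb|.
\]
In particular $\lmb\leq T-t<1$ for $t$ near $T$, so $|\log\lmb|\geq|\log(T-t)|$. This proves \eqref{eq:rate0}.
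\end{proof}

\subsection{Existence and regularity of the asymptotic profile}

It remains to construct $z^{\ast}$. We start away from the origin.

\begin{lem}[Convergence away from the origin]\label{lem:outer}
There is $z^{\ast}\in L^{2}$ such that $\|u(t)-z^{\ast}\|_{>R}\to0$ for every $R>0$.
\end{lem}

\begin{proof}
Let $\varphi(r)$ be smooth, equal to $0$ for $r\leq R/2$ and to $1$ for $r\geq R$. Then
\[
(i\rd_{t}+\Delta^{(m)})(\varphi u)=2\varphi'\rd_{r}u+\Big(\varphi''+\frac{\varphi'}{r}+\varphi W\Big)u\eqqcolon F,
\]
where
\[
W=\frac{(m+A_{\theta}[u])^{2}-m^{2}}{r^{2}}+A_{t}[u]-|u|^{2}.
\]
We have $|A_{\theta}[u]|\leq\|u\|^{2}$ and $|A_{t}[u]|\leq r^{-2}(m+\|u\|^{2})\|u\|^{2}$, and $|u|$ is controlled by \eqref{eq:cap}. So on $r\geq R/2$, uniformly in $t$, the potential $W$ is bounded and $\rd_{r}u=g+\frac{b-1}{r}u$ is bounded in $L^{2}$. Hence $\sup_{t}\|F(t)\|<\infty$.

By Duhamel's formula, $t\mapsto e^{-it\Delta^{(m)}}(\varphi u(t))$ is Lipschitz with values in $L^{2}$. Thus $\varphi u(t)$ has an $L^{2}$-limit as $t\to T$. The limits on the sets $r>R$ are consistent and define a function $z^{\ast}$ with $\|z^{\ast}\|\leq\|u\|$.
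\end{proof}

\begin{proof}[Proof of \eqref{eq:decomp}]
Since $\|\td u(t)\|$ is constant, \eqref{eq:local} implies $\td u(t)\rightharpoonup Q$ weakly in $L^{2}$. For fixed $R>0$ we have $R/\lmb\to\infty$, so
\begin{equation}
\begin{aligned}
\|u-Q_{\lmb,\gmm}\|_{<R}^{2}&=\|u\|_{<R}^{2}-2\Re\int_{0}^{R/\lmb}\td uQ\,ydy+\|Q\|_{<R/\lmb}^{2}\\
&=\|u\|_{<R}^{2}-4k+o(1).
\end{aligned}\label{eq:split}
\end{equation}
By \eqref{eq:cap}, this is at most $2\eta R+o(1)$. On $r>R$ we use Lemma~\ref{lem:outer} and $\|Q_{\lmb,\gmm}\|_{>R}\to0$. Altogether,
\[
\limsup_{t\to T}\|u-Q_{\lmb,\gmm}-z^{\ast}\|\leq\sqrt{2\eta R}+\|z^{\ast}\|_{<R}.
\]
Letting $R\to0$ proves \eqref{eq:decomp}.
\end{proof}

\begin{proof}[Proof of the regularity of $z^{\ast}$]
By \eqref{eq:decomp} and \eqref{eq:split}, the uniformly bounded functions $b(t,\cdot)$ converge pointwise on $(0,\infty)$ to
\[
b^{\ast}(r)\coloneqq-k-\frac12\|z^{\ast}\|_{<r}^{2}<0.
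\]
Let $g^{\ast}$ be a weak $L^{2}$-limit of $g(t)$ along a sequence of times tending to $T$, so that $\|g^{\ast}\|\leq\eta$. By Lemma~\ref{lem:outer}, we may pass to the limit in \eqref{eq:ru} in the sense of distributions on $(0,\infty)$:
\[
\rd_{r}(rz^{\ast})=b^{\ast}z^{\ast}+rg^{\ast}.
\]
Thus $z^{\ast}$ is locally absolutely continuous. Since $b^{\ast}<0$, we have $\rd_{r}|rz^{\ast}|\leq r|g^{\ast}|$ almost everywhere. Since $z^{\ast}\in L^{2}$, the function $rz^{\ast}$ tends to $0$ along a sequence of radii tending to $0$. Therefore
\[
\frac{|z^{\ast}(r)|}{r}\leq\frac{1}{r^{2}}\int_{0}^{r}|g^{\ast}|r'dr'=\int_{0}^{1}|g^{\ast}(\sigma r)|\,\sigma d\sigma.
\]
As $\sigma\|g^{\ast}(\sigma\,\cdot)\|=\|g^{\ast}\|$, Minkowski's inequality gives $\|\frac1rz^{\ast}\|\leq\eta$. Then $\rd_{r}z^{\ast}=g^{\ast}+\frac{b^{\ast}-1}{r}z^{\ast}$ also lies in $L^{2}$.

Finally, if $u$ is an $H_{m}^{1,1}$-solution, then $\|ru(t)\|$ stays bounded as $t\to T$ by (C3). Lemma~\ref{lem:outer} and Fatou's lemma give $rz^{\ast}\in L^{2}$. All assertions of Theorem~\ref{thm:main} are now proved.
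\end{proof}

\end{document}
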